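\documentclass[aps,pre,10pt,notitlepage,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ic}{I_{\cap}}
\newcommand{\Imin}{I_{\min}}
\newcommand{\Isam}{I_{\mathrm{sam}}}
\newcommand{\Ie}{I_{\varepsilon}}
\newcommand{\tu}{\tilde u}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Multivariate Measure of Redundant Information and the Limits of the Identity Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harder, Salge and Polani constructed a redundancy measure for two sources that has the identity property and decomposes mutual information into non-negative terms. For three sources these two demands are known to conflict. We determine how much of their result survives for any number of sources. First we classify the measures with a non-negative decomposition. They depend only on the channels from the target to the individual sources, which has so far been imposed as an extra assumption, and they are exactly the mixtures of minima of functions that are monotone under garbling. We then construct a continuous measure of this kind whose unique information vanishes precisely when one source is a garbling of the other. Finally we show how far the identity property must fail. The least possible redundancy in the two-bit copy is exactly $1/3$ bit. For two independent uniform sources with $q$ values it lies between $\log q-3$ and $\log q-0.4$. On all copy mechanisms our measure is optimal up to an additive constant, among continuous measures that ignore irrelevant noise in the target.
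\end{abstract}

\maketitle

\section{Introduction}

This paper is about the \textit{redundant information} $\Ic(Z;X_1,\dots,X_k)$ that finitely valued sources $X_1,\dots,X_k$ have in common about a target $Z$. Williams and Beer \cite{WB} showed that a measure of this quantity splits mutual information into redundant, unique and synergistic atoms. Their own measure $\Imin$ makes all atoms non-negative. However, it reports one bit of redundancy when $Z$ is a copy of two independent bits.

Harder, Salge and Polani \cite{HSP} therefore proposed the \textit{identity property}
\begin{equation}\label{eq:id}
\Ic((X,Y);X,Y)=I(X;Y).
\end{equation}
Their main result is a measure for two sources that satisfies the axioms of Williams and Beer, satisfies \eqref{eq:id} and has non-negative atoms. They asked for a multivariate measure, and for a replacement of \eqref{eq:id} in that setting. It is now known that \eqref{eq:id} itself cannot be kept \cite{RBOJ}. We answer the two questions as follows.

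\begin{enumerate}
\item We describe all measures whose atoms are non-negative for every number of sources (Theorem~\ref{thm:class}). This gives the exact range of the redundancy of two sources for almost every distribution (Proposition~\ref{prop:range}).
\item We construct such a measure that is continuous and has the Blackwell property (Theorem~\ref{thm:measure}). It therefore separates sources with the same information from sources with merely the same amount of it, which was the purpose of \eqref{eq:id}.
\item We prove that no such measure comes substantially closer to \eqref{eq:id}. If the sources are functions of a uniform target, every one of them satisfies $\Ic\ge\Imin-11k$ (Theorem~\ref{thm:copy}, which also treats general targets). For the two-bit copy the optimum is exactly $1/3$ bit (Proposition~\ref{prop:third}).
\end{enumerate}

\section{Related Work}

A recent survey of measures and axioms is \cite{Liardi}. For two sources, Bertschinger et al.\ \cite{BROJA} found a measure with the properties proved in \cite{HSP} that is also continuous and has the Blackwell property. Kolchinsky's measure \cite{Kol} has the Blackwell property and is defined for any number of sources, but its atoms can be negative.

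Non-negative atoms for any number of sources are provided by $\Imin$, by the minimum mutual information $\min_iI(Z;X_i)$ \cite{Barrett}, and by the decomposition of Mages and Rohner \cite{MR}. All three assign a full bit of redundancy to the two-bit copy, so none has the Blackwell property. They are non-negative because they are mixtures of minima of monotone functions, a principle stated in general form by Jansma and Rosas \cite{JR}. This is the easy direction of our Theorem~\ref{thm:class}(b).

\subsection{Redundancy Axioms}

All random variables are finite, values of probability zero are discarded, and $\log$ has base 2. A \textit{redundancy measure} assigns to $Z,X_1,\dots,X_k$ a number $\Ic(Z;X_1,\dots,X_k)$. As in \cite{WB,HSP,RBOJ}, this number depends only on the joint distribution of the displayed variables, and not on the names of their values. It obeys three axioms.
\begin{description}
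\item[Symmetry] The order of the sources is irrelevant.
\item[Self-redundancy] $\Ic(Z;X)=I(Z;X)$.
\item[Monotonicity] Adding a source does not increase $\Ic$. It leaves $\Ic$ unchanged if the new source determines one of the old ones.
\end{description}

Given $n$ sources, write $X_A=(X_i)_{i\in A}$. Let $U$ range over the non-empty families of non-empty subsets of $\{1,\dots,n\}$ that are closed under taking supersets. The \textit{atoms} $\Pi(U)$ are defined by M\"obius inversion from
\begin{equation}\label{eq:atoms}
\Ic(Z;X_{A_1},\dots,X_{A_k})=\sum_{U\ni A_1,\dots,A_k}\Pi(U).
\end{equation}
This is the redundancy lattice of \cite{WB} in the notation of \cite{GWM}. We say that the atom $U$ \textit{contains} $X_A$ if $A\in U$. The measure is \textit{non-negative for $n$ sources} if all atoms of all systems of $n$ sources are non-negative. It is \textit{non-negative} if this holds for all $n$.

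The \textit{unique information} of $X$ with respect to $Y$ is
\[
u(X,Y):=I(Z;X)-\Ic(Z;X,Y).
\]
The \textit{channel} of $X$ is $p(x|z)$. We call $X$ a \textit{garbling} of $Y$, written $X\preceq Y$, if $p(x|z)=\sum_y\kappa(x|y)p(y|z)$ for a stochastic matrix $\kappa$. We will also use three optional properties.
\begin{description}
\item[Blackwell property] $u(X,Y)=0$ if and only if $X\preceq Y$.
\item[Continuity] For fixed alphabets, $\Ic$ is continuous in the joint distribution, including the boundary of the simplex.
\item[Ignoring target noise] If $Z$ is a function of $Z'$, and $Z'$ is conditionally independent of the sources given $Z$, then the targets $Z$ and $Z'$ give the same value.
\end{description}

\subsection{Two Reference Measures}

Minimal information \cite{WB} is $\Imin=\sum_zp(z)\min_iD(p(x_i|z)\,\|\,p(x_i))$, where $D$ is the Kullback--Leibler divergence. It is continuous and ignores target noise. Write $h(X)=-\log p(X)$ for the surprisal of $X$. If all sources are functions of $Z$, then
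\begin{equation}\label{eq:imin}
\Imin(Z;X_1,\dots,X_k)=\E\min_ih(X_i).
\end{equation}

The unique information of \cite{BROJA} is
\[
\tu(X,Y):=\min_QI_Q(Z;X|Y),
\]
where $Q$ ranges over the joint distributions with the given marginals on $(Z,X)$ and $(Z,Y)$. We use three published facts about it.
\begin{itemize}
\item $\tu(X,Y)=0$ if and only if $X\preceq Y$ \cite[Lemma 6]{BROJA}.
\item $\tu(X,Y)\le\tu(X,V)+\tu(V,Y)$ for all $V$ \cite[Proposition 2]{RBOJ19}.
\item $\tu$ is continuous in the joint distribution \cite[Property P.7]{RBOJ19}.
\end{itemize}
Lemma 3 of \cite{BROJA} shows that $u\le\tu$ for non-negative bivariate decompositions, under the \textit{assumption} that $u$ depends only on the two channels. This assumption is disputed; see \cite{Liardi}.

\subsection{Why the Identity Property Cannot Be Kept}

Rauh et al.\ \cite{RBOJ} considered two independent bits and their \textsc{Xor} as three sources, with the triple as target. They showed that \eqref{eq:id} then forces a negative atom. Matthias et al.\ \cite{MMWG} weakened the hypotheses, and Lyu et al.\ \cite{LCR} gave further obstructions. Van Santen et al.\ \cite{VRM} studied, for one system at a time, when all pairs of sources can have the least redundancy allowed by the bivariate constraints. These results exclude particular values. They leave open whether a non-negative measure can satisfy \eqref{eq:id} approximately, and which non-negative measures exist at all.

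\section{A Measure for Any Number of Sources}

\subsection{What Non-Negativity Forces}

We begin with two inequalities that follow directly from \eqref{eq:atoms}.

\begin{lemma}\label{lem:basic}
If $\Ic$ is non-negative for three sources, then $u\ge0$ and
\begin{equation}\label{eq:two}
u(X,Y)\le I(Z;X|Y),\qquad u(X,Y)\le u(X,V)+u(V,Y).
\end{equation}
If $\Ic$ is non-negative for $k+1$ sources, then
\[
\Ic(Z;V,X_2,\dots,X_k)\le\Ic(Z;X_1,X_2,\dots,X_k)+u(V,X_1).
\]
\end{lemma}

\begin{proof}
The number $u(X,Y)$ is the total weight of the atoms that contain $X$ but not $Y$. Each of them contains $(X,Y)$ but not $Y$, and the atoms of this kind have total weight $I(Z;X,Y)-I(Z;Y)$. For the triangle inequality, distinguish whether an atom contains $V$. For the last inequality, distinguish whether it contains $X_1$.
\end{proof}

The next lemma is the central step. We will turn one source into another with the same channel through a long chain of auxiliary sources, losing almost no information in total.

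\begin{lemma}\label{lem:chain}
Every function $u$ of the joint distribution of $(Z,X,Y)$ that satisfies \eqref{eq:two} obeys $u\le\tu$.
\end{lemma}

\begin{proof}
We work on $\Omega=\mathcal Z\times[0,1]^2$ with the product of $p(z)$ and Lebesgue measure. A source is a partition of $\Omega$ into finitely many labelled measurable blocks. The set $\{Z=z\}$ is the \textit{fibre} of $z$. For $B\subseteq\Omega$ let $\nu(B)$ be the vector with entries $\nu_z(B)=P(B\cap\{Z=z\})$. Put
\[
\eta(v)=\sum_zv_z\log\frac{\sum_{z'}v_{z'}}{v_z},\qquad \Lambda(v,v')=\eta(v+v')-\eta(v)-\eta(v').
\]
The function $\eta$ is continuous, concave and homogeneous of degree one, and $H(Z|V)=\sum_B\eta(\nu(B))$ over the blocks of $V$. Merging two blocks with vectors $v,v'$ thus loses $\Lambda(v,v')$ bits about $Z$. It loses nothing if the vectors are proportional.

\textit{Step 1: one exchange.} Let $B,B'$ be two blocks of $V$. Let $S\subseteq B$ and $S'\subseteq B'$ be subsets of the fibre of $z$, each of probability $\delta>0$. Let $V'$ arise from $V$ by exchanging the labels of $S$ and $S'$. This does not change the vector of any block. With $v=\nu(B)/\nu_z(B)$ and $v'=\nu(B')/\nu_z(B')$, we claim that
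\begin{equation}\label{eq:swap}
u(V,V')\le\delta\Lambda(v,v').
\end{equation}
Choose $S\subseteq C\subseteq B$ and $S'\subseteq C'\subseteq B'$ with $\nu(C)=\delta v$ and $\nu(C')=\delta v'$. Pass from $V$ to $V'$ in four moves:
\begin{enumerate}
\item Split off $C$ and $C'$.
\item Merge $C$ with $C'$.
\item Split $C\cup C'$ into $(C\setminus S)\cup S'$ and $(C'\setminus S')\cup S$.
\item Merge these two sets with $B\setminus C$ and $B'\setminus C'$ respectively.
\end{enumerate}
For a move from $V_0$ to $V_1$, the quantity $I(Z;V_0|V_1)$ is zero for a split, and is the information lost for a merge. The four values are $0$, $\delta\Lambda(v,v')$, $0$ and $0$. Now \eqref{eq:two} gives \eqref{eq:swap}.

\textit{Step 2: a cheaper exchange.} Put $v_t=(1-t)v+tv'$ and fix an integer $K$. Suppose that $V$ has auxiliary blocks $B_1,\dots,B_{K-1}$, with $\nu(B_j)$ proportional to $v_{j/K}$ and $\nu_z(B_j)\ge\delta$. Set $B_0=B$ and $B_K=B'$. In each auxiliary block choose a subset of the fibre of $z$ with probability $\delta$.

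A transposition of the two ends of a path is a product of adjacent transpositions, each used at most twice. So the exchange of $S$ and $S'$ is a product of exchanges between neighbouring blocks, after which the auxiliary blocks are restored. Hence
\[
u(V,V')\le2\delta\sum_{j=0}^{K-1}\Lambda(v_{j/K},v_{(j+1)/K}).
\]
Let $e_i=\eta(v_{(i+1)/2K})-\eta(v_{i/2K})$. The $j$th summand equals $e_{2j}-e_{2j+1}$, and the $e_i$ are non-increasing by concavity. The sum is therefore at most $\rho_K:=e_0-e_{2K-1}$. By continuity of $\eta$, we have $\rho_K\to0$ as $K\to\infty$.

\textit{Step 3: equal channels.} Suppose that $X$ and $Y$ have the same channel. Realize them as functions of the first two coordinates of $\Omega$. Use the third to choose an event $E$ of probability $\epsilon\in(0,1)$ that is independent of $(Z,X,Y)$.

Consider the finitely many triples $(z,x,x')$ with $p(z,x),p(z,x')>0$. Each has vectors $v=p(\cdot,x)/p(z,x)$ and $v'=p(\cdot,x')/p(z,x')$. Partition $E$ into small auxiliary blocks as in Step 2, for all these triples, and one remaining block. This is possible because $E$ meets every fibre in positive probability.

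Let $X^E$ equal $X$ outside $E$, and on $E$ let it name the block of this partition, using new labels. Define $Y^E$ in the same way. Then
\[
I(Z;X|X^E)\le\epsilon H(Z),\qquad I(Z;Y^E|Y)\le I(Z;Y^E|Y,1_E)\le\epsilon H(Z).
\]

We now transform $V=X^E$ into $Y^E$ by treating the pairs $(z,x)$ one after another. In the fibre of $z$, the sets $\{V=x,\,Y^E\ne x\}$ and $\{V\ne x,\,Y^E=x\}$ have equal probability. Cut them into finitely many matched pieces of equal probability, on which $V$ is constant and which are small enough for Step 2. Exchange the labels of matched pieces. Afterwards $\{V=x\}=\{Y^E=x\}$ in this fibre, and later exchanges preserve this.

The values of $\delta$ add up to at most $\sum_{z,x}p(z,x)=1$. By the triangle inequality,
\[
u(X,Y)\le2\epsilon H(Z)+2\max\rho_K,
\]
where the maximum is over the triples. Letting $\epsilon\to0$ and $K\to\infty$ gives $u(X,Y)\le0$.

\textit{Step 4: arbitrary channels.} Let $Q$ attain the minimum in $\tu(X,Y)$, and draw $X'$ from $Q(x|z,y)$. Then $X'$ has the channel of $X$, so
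\[
u(X,Y)\le u(X,X')+u(X',Y)\le I(Z;X'|Y)=\tu(X,Y).\qedhere
\]
\end{proof}

Since $\tu$ itself satisfies \eqref{eq:two}, it is the largest function that does so.

For a fixed target, call a function $f\ge0$ of the channel of a source a \textit{monotone} if $X\preceq Y$ implies $f(X)\le f(Y)$.

\begin{theorem}\label{thm:class}
Let $\Ic$ be a redundancy measure.
\begin{enumerate}
\item[(a)] If $\Ic$ is non-negative for three sources, then $\Ic(Z;X,Y)$ depends only on $p(z)$ and the channels of $X$ and $Y$, and
\begin{equation}\label{eq:range}
I(Z;X)-\tu(X,Y)\le\Ic(Z;X,Y)\le\min\{I(Z;X),I(Z;Y)\}.
\end{equation}
\item[(b)] $\Ic$ is non-negative if and only if for every target distribution there are a measure $\mu$ and monotones $f_\theta$, measurable in $\theta$, such that
\begin{equation}\label{eq:mix}
\Ic(Z;X_1,\dots,X_k)=\int\min_if_\theta(X_i)\,d\mu(\theta)
\end{equation}
for all sources. The $f_\theta$ can be taken $\{0,1\}$-valued, with $\mu$ of total mass $H(Z)$.
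\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:basic} and \ref{lem:chain} give $0\le u\le\tu$. This proves \eqref{eq:range}, and it shows that $u(X,Y)=0$ whenever $X\preceq Y$. By the last part of Lemma~\ref{lem:basic}, a source can then be replaced by any other source with the same channel without changing $\Ic$. Two systems with the same channels can be realized jointly, for instance as conditionally independent given $Z$. Replacing their sources one at a time proves (a). If $\Ic$ is non-negative, the same argument works for every $k$.

Assume \eqref{eq:mix} and fix $n$ sources. By self-redundancy, almost every $f_\theta$ vanishes on constant sources. Let $\Pi(U)$ be the $(\mu\times\text{Lebesgue})$-measure of the set of pairs $(\theta,t)$ with $t\ge0$ and $\{A:f_\theta(X_A)>t\}=U$. These numbers are non-negative and satisfy \eqref{eq:atoms}.

Conversely, let $\Ic$ be non-negative. Let $\mathcal C$ be the set of channels from $Z$ to the alphabets $\{1,\dots,m\}$, $m\ge1$. Let $\Theta$ be the set of subsets of $\mathcal C$ that are closed upwards under $\preceq$. It is a closed, and hence compact, subset of $\{0,1\}^{\mathcal C}$.

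Realize finitely many channels as sources $X_1,\dots,X_n$. For non-empty $A$ let $w(A)$ be the weight of the atoms $U$ with $\{i:\{i\}\in U\}=A$. Put $w(\emptyset)=H(Z)-\sum_{A\ne\emptyset}w(A)$, which is non-negative. The sum $\sum_{A'\supseteq A}w(A')$ is the redundancy of the sources $X_i$, $i\in A$, or $H(Z)$ if $A$ is empty. By inclusion--exclusion, $w$ depends only on the channels and is consistent when further channels are added.

If $X_i\preceq X_j$, then $u(X_i,X_j)=0$, so $w(A)=0$ whenever $i\in A$ and $j\notin A$. Every set $A$ not excluded in this way is the trace of some $\theta\in\Theta$. Thus $w$ defines a finitely additive measure on the cylinder subsets of $\Theta$. These sets are compact and open, so the measure is countably additive and extends to a measure $\mu$. Equation \eqref{eq:mix} holds with $f_\theta(X)=1[X\in\theta]$.
\end{proof}

The theorem is also a recipe. Suppose we have written $I(Z;X)=\int f_\theta(X)\,d\mu$ with monotones $f_\theta$, by a rule that does not refer to the names of the target values. Then \eqref{eq:mix} satisfies the three axioms and is non-negative. Its unique information is
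\begin{equation}\label{eq:u}
u(X,Y)=\int\bigl(f_\theta(X)-f_\theta(Y)\bigr)^+d\mu(\theta).
\end{equation}

\subsection{Construction of the Measure}

We combine two ways of writing mutual information as a sum of monotones.

\subsubsection{Sampling the Target}

Let $Z_1,Z_2,\dots$ be independent copies of $Z$. For a source $X$ define
\[
P_r=\frac1r\sum_{j=1}^rp(\cdot|Z_j),\qquad d_r(X)=D(P_r\|P_{r+1}).
\]
Thus $d_r(X)$ measures how clearly $X$ registers the arrival of one more candidate for the target. The averages $P_r$ also underlie the multi-sample bounds on mutual information in \cite{Oord}.

\begin{lemma}\label{lem:sample}
For every fixed sample, $d_r$ is a monotone bounded by $\log(1+1/r)$. For all $R\ge1$,
\[
\sum_{r\ge R}\E\,d_r(X)=H(X)-\E H(P_R).
\]
For $R=1$ this equals $I(Z;X)$.
\end{lemma}

\begin{proof}
Monotonicity is the data processing inequality, and the bound follows from $P_r\le(1+1/r)P_{r+1}$. Given the first $r+1$ samples without their order, the mean of $P_r$ is $P_{r+1}$. Hence $\E\,d_r=\E H(P_{r+1})-\E H(P_r)$. The sum telescopes, and $P_r\to p(x)$ almost surely.
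\end{proof}

\subsubsection{Splitting Along a Reference Channel}

\begin{lemma}\label{lem:split}
For every channel $W$ from the target, both
\[
f_W(X):=\tu(X,W)\qquad\text{and}\qquad g_W(X):=I(Z;X)-\tu(X,W)
\]
are monotones.
\end{lemma}

\begin{proof}
Let $X\preceq X'$. Then $\tu(X,X')=0$. Coupling the sources as a Markov chain $Z-X'-X$ shows that $\tu(X',X)\le I(Z;X')-I(Z;X)$. The triangle inequality for $\tu$ now gives
\[
0\le f_W(X')-f_W(X)\le I(Z;X')-I(Z;X).
\]
Both functions vanish on constant sources, so they are non-negative.
\end{proof}

\subsubsection{Definition of Multivariate Redundancy}

The basic form of the measure is the \textit{sampled redundancy}
\begin{equation}
\Isam(Z;X_1,\dots,X_k):=\sum_{r\ge1}\E\min_id_r(X_i).
\end{equation}
To obtain the Blackwell property we modify it by a small amount. Fix $\varepsilon>0$.

Let $R$ be a random positive integer, independent of the sample, that takes every value with positive probability and has $\E\log R\le\varepsilon$. Let $J$ be uniform on $\{1,\dots,R\}$, and let $X^{[R]}$ be the channel $j\mapsto p(\cdot|Z_j)$ from the target $J$. Let $W$ be a random channel from $J$. It has $m$ outputs with probability $2^{-m}$, and its rows are independent and uniform on the simplex. With $f_W$ and $g_W$ taken for the target $J$, define
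\begin{equation}\label{eq:def}
\Ie(Z;X_1,\dots,X_k):=\E\Bigl[\min_if_W(X_i^{[R]})+\min_ig_W(X_i^{[R]})+\sum_{r\ge R}\min_id_r(X_i)\Bigr].
\end{equation}

\subsection{Properties of the Proposed Measure}

\begin{theorem}\label{thm:measure}
Both $\Isam$ and $\Ie$ are redundancy measures that are non-negative for every number of sources, are continuous and ignore target noise. The measure $\Ie$ has the Blackwell property and satisfies $\Ie\le\Isam+\varepsilon$. If the sources are functions of the target, then $\Isam\le\Imin$.
\end{theorem}

\begin{proof}
The measure $\Isam$ is the case $R\equiv1$ of \eqref{eq:def}, so the first claims can be proved together.

\textit{Axioms and non-negativity.} If $X\preceq Y$, then $X^{[R]}\preceq Y^{[R]}$. By Lemmas~\ref{lem:sample} and \ref{lem:split}, all functions under the minima in \eqref{eq:def} are therefore monotones. For one source and fixed $R$, the first two terms have total mean
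\[
\E\,I(J;X^{[R]})=\E H(P_R)-H(X|Z),
\]
and the third has mean $H(X)-\E H(P_R)$. The sum is $I(Z;X)$, so the recipe after Theorem~\ref{thm:class} applies. The definition involves only the distribution of the rows $p(\cdot|Z_j)$. This is unaffected by renaming the target values or by adding target noise.

\textit{Continuity.} Fix $R$ and $W$. The mean of each single minimum is a finite sum over sample values. Each summand is $\prod_jp(z_j)$ times a bounded continuous function of the rows $p(\cdot|z_j)$. Such a sum is continuous, also at points where some $p(z)$ vanishes.

The terms with $r\ge N$ contribute at most $H(X_1)-\E H(P_N)$, computed for $X_1$. This bound is continuous and decreases to zero, so it tends to zero uniformly by Dini's theorem. The whole mean is at most $\log|\mathcal X_1|$, so dominated convergence allows us to average over $R$ and $W$.

\textit{Blackwell property.} If $X\preceq Y$, then $u(X,Y)=0$ by \eqref{eq:u}. Suppose that $X\not\preceq Y$. With positive probability, $R=|\mathcal Z|$ and the first $R$ samples list every value once. In that case $X^{[R]}\not\preceq Y^{[R]}$, so for $W=Y^{[R]}$ we have
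\[
f_W(X^{[R]})>0=f_W(Y^{[R]}).
\]
By continuity of $\tu$, the inequality $f_W(X^{[R]})>f_W(Y^{[R]})$ holds for all $W$ in a neighbourhood, which has positive probability. Thus $u(X,Y)>0$ by \eqref{eq:u}.

\textit{Upper bounds.} The first two terms of \eqref{eq:def} add up to at most $I(J;X_1^{[R]})\le\log R$. Hence $\Ie\le\Isam+\varepsilon$.

Now let $X$ be a function of $Z$. Condition on $Z_{r+1}=z$ and put $a=P(X=X(z))$. Let $m_r$ count the indices $j\le r$ with $X(Z_j)=X(z)$, so that $m_r$ is binomial with parameters $r$ and $a$. Directly from the definition,
\begin{equation}\label{eq:dr}
d_r(X)=\log\Bigl(1+\frac1r\Bigr)-\frac{\psi(m_r)}r,\qquad\psi(m)=m\log\Bigl(1+\frac1m\Bigr),\quad\psi(0)=0.
\end{equation}
The identity $\E[m_r\phi(m_r)]=ra\,\E\phi(m_{r-1}+1)$ gives
\[
\frac1r\,\E\psi(m_r)=\E\log(1+m_r)-\E\log(1+m_{r-1}).
\]
Summing and using Jensen's inequality, we obtain
\[
\sum_{r\le N}\E[d_r(X)\,|\,Z_{r+1}=z]=\E\log\frac{N+1}{1+m_N}\le\log\E\frac{N+1}{1+m_N}\le\log\frac1a.
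\]
Apply this for each $z$ to the source with the largest $a$, and average over $z$. By \eqref{eq:imin} the result is $\Isam\le\Imin$.
\end{proof}

\section{Comparisons}

\subsection{Relation to the Bivariate Measures}

The bivariate constraints alone allow any redundancy between $(I(Z;X)-I(Z;X|Y))^+$ and the minimum mutual information \cite{GK,VRM}. Theorem~\ref{thm:class} raises the lower end to the redundancy of \cite{BROJA}. For almost all distributions this is the exact answer.

\begin{proposition}\label{prop:range}
Fix a distribution of $(Z,X,Y)$ in which the probabilities $p(z)$ are pairwise distinct. Then every value in the interval \eqref{eq:range} is attained by a non-negative redundancy measure.
\end{proposition}

\begin{proof}
If a target has the distribution $p$ up to renaming, then the renaming is unique. So the channel $W$ of $Y$ can be specified without using names. For these targets use \eqref{eq:mix} with the two monotones $f_W$ and $g_W$. For all other targets use the minimum mutual information. Since $f_W(Y)=0$, the value at $(Z,X,Y)$ is at most $g_W(X)=I(Z;X)-\tu(X,Y)$. By \eqref{eq:range} it equals this number. Mixing with the minimum mutual information gives the rest of the interval.
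\end{proof}

\subsection{Relation to Minimal Information}

Equal target probabilities force much more redundancy. In this subsection $\Ic$ is any non-negative measure. The sources are functions of $Z$, and we regard them as partitions of $\mathcal Z$. We use the $\{0,1\}$-valued form of \eqref{eq:mix}, in which
\[
u(X,Y)=\mu\{\theta:X\in\theta,\ Y\notin\theta\}.
\]
The first lemma rests on a spectral gap, in the manner of lower bounds for embeddings into $L^1$ \cite{LLR}.

\begin{lemma}\label{lem:bal}
Suppose that $\mathcal Z$ is divided into classes, each of which is a union of blocks of $X$ and a union of blocks of $Y$. Suppose that within each class $p(z)$ is constant and all blocks of $X$ and $Y$ have the same size. Then $u(X,Y)\le3$.
\end{lemma}

\begin{proof}
\textit{Coordinates.} Let class $c$ consist of $q_c$ blocks of $X$. Its points are the edges of a regular bipartite multigraph between the blocks of $X$ and those of $Y$. By K\"onig's theorem this graph is a disjoint union of perfect matchings. Call the matchings of all classes \textit{columns}, number them $b=1,\dots,m$, and let $c(b)$ be the class of column $b$.

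The target values are now pairs $(a,b)$ with $1\le a\le q_{c(b)}$. Put $\Gamma=\prod_b\mathrm{Sym}(q_{c(b)})$. For $\gamma\in\Gamma$ define the source
\[
X_\gamma(a,b)=(c(b),\gamma_b(a)).
\]
Then $X=X_{\mathrm{id}}$ and $Y=X_\pi$ for some $\pi\in\Gamma$. The permutation $(a,b)\mapsto(\gamma_b(a),b)$ preserves $p$, and composing with it turns $(X,Y)$ into $(X_\gamma,X_{\pi\gamma})$. Therefore
\begin{equation}\label{eq:inv}
u(X,Y)=u(X_\gamma,X_{\pi\gamma})\quad\text{for all }\gamma.
\end{equation}

For a set $S$ of columns let $X_{\gamma,S}=(X_\gamma,1[b\in S])$. Let $G_S\subseteq\Gamma$ consist of the elements that are trivial outside $S$ and that, within each class, apply one common permutation to all columns of $S$. The partition $X_{\gamma,S}$ does not change if $\gamma$ is replaced by $\sigma\gamma$ with $\sigma\in G_S$. Give $\Gamma$ the uniform distribution, and let $P_S$ be the orthogonal projection in $L^2(\Gamma)$ onto the functions invariant under left multiplication by $G_S$.

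\textit{Spectral gap.} We claim that, for a uniformly random set $S$ and every $F\in L^2(\Gamma)$,
\begin{equation}\label{eq:gap}
\E_S\|P_SF\|^2\le(\E F)^2+\tfrac12\operatorname{Var}F.
\end{equation}
Let $\mathcal H_b$ be the space of functions of $\gamma_1,\dots,\gamma_b$ that have mean zero in $\gamma_b$ for all values of the other variables. Together with the constants, these spaces decompose $L^2(\Gamma)$ orthogonally. Left multiplication preserves each of them, and hence so does $P_S$.

Let $b\notin S$. Suppose that $F_0\in\mathcal H_b$ is $G_S$-invariant and $F_1\in\mathcal H_b$ is $G_{S\cup\{b\}}$-invariant. For $\tau\in\mathrm{Sym}(q_{c(b)})$, let $\tau_b$ apply $\tau$ to column $b$, and let $\tau_S$ apply it to the columns of $S$ in the class of $b$. Then $\tau_S\in G_S$ and $\tau_S\tau_b\in G_{S\cup\{b\}}$. Substituting $\tau_S\tau_b\gamma$ for $\gamma$ gives
\[
\langle F_0,F_1\rangle=\E_\gamma\bigl[F_0(\tau_b\gamma)F_1(\gamma)\bigr].
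\]
The right side averages to zero over $\tau$. So $P_S$ and $P_{S\cup\{b\}}$ have orthogonal ranges on $\mathcal H_b$, and
\[
\|P_SF\|^2+\|P_{S\cup\{b\}}F\|^2\le\|F\|^2\quad\text{for }F\in\mathcal H_b.
\]
Averaging over $S$ and summing over the components of $F$ proves \eqref{eq:gap}.

\textit{Conclusion.} Fix $\theta$. Put $F(\gamma)=1[X_\gamma\in\theta]$ and $F_S(\gamma)=1[X_{\gamma,S}\in\theta]$. Let $\alpha$ and $\beta$ be their means over $\gamma$ and $S$. We have $F\le F_S$ and $P_SF_S=F_S$. By Cauchy--Schwarz and \eqref{eq:gap},
\[
\alpha^2=\bigl(\E_S\langle P_SF,F_S\rangle\bigr)^2\le\frac{\alpha(1+\alpha)}2\,\beta.
\]
It follows that
\[
\beta-\alpha\ge\frac{\alpha(1-\alpha)}{1+\alpha}\ge\frac13\min\{\alpha,1-\alpha\}.
\]
Both $\gamma$ and $\pi\gamma$ are uniform. So the probability that $X_\gamma\in\theta$ and $X_{\pi\gamma}\notin\theta$ is at most $\min\{\alpha,1-\alpha\}$. Averaging \eqref{eq:inv} over $\gamma$ gives
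\[
u(X,Y)\le3\int(\beta-\alpha)\,d\mu=3\,\E_{\gamma,S}\bigl[H(X_{\gamma,S})-H(X_\gamma)\bigr]\le3.\qedhere
\]
\end{proof}

To treat unequal blocks we use Olson's theorem \cite{Olson}, as is done for regular subgraphs in \cite{AFK}. In the case we need, it states that every sequence of more than $n(2^j-1)$ elements of $(\mathbb Z/2^j\mathbb Z)^n$ has a non-empty subsequence with sum zero.

Let $T=p(Z)$, regarded as a random variable. We call its level sets \textit{cells}.

\begin{lemma}\label{lem:unbal}
If each of $X$ and $Y$ determines $T$, then $u(X,Y)\le\E\bigl(h(X)-h(Y)\bigr)^++8$.
\end{lemma}

\begin{proof}
Consider a cell with $N$ points. Let $a(z)$ and $b(z)$ be the sizes of the blocks of $X$ and $Y$ that contain $z$. Then $h(X)-h(Y)=\log(b/a)$.

For $j=\lfloor\log N\rfloor,\dots,1,0$ in turn, proceed as follows. Let $R_j$ be the set of points not yet assigned that have $\min\{a,b\}\ge2^j$. Choose a maximal subset $E_j\subseteq R_j$ that meets every block of $X$ and every block of $Y$ in a multiple of $2^j$ points. Assign the level $\ell(z)=j$ to the points of $E_j$. Since $E_0=R_0$, every point receives a level.

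Let $n_j$ be the number of blocks of $X$ plus the number of blocks of $Y$, in this cell, of size at least $2^j$. Map each point of $R_j$ to the vector in $(\mathbb Z/2^j\mathbb Z)^{n_j}$ that indicates its two blocks. By maximality and Olson's theorem, $|R_j\setminus E_j|\le2^jn_j$. A point $z$ lies in exactly $\lfloor\log\min\{a,b\}\rfloor-\ell(z)$ of the sets $R_j\setminus E_j$. Hence
\[
\sum_z\bigl(\log\min\{a,b\}-\ell\bigr)\le N+\sum_j2^jn_j\le N+\sum_{\text{blocks }B}2|B|=5N.
\]

Refine $X$ to $X'$ by cutting the intersection of each block with $E_j$ into pieces of size $2^j$. Refine $Y$ to $Y'$ in the same way. Lemma~\ref{lem:bal}, with the sets $E_j$ of all cells as classes, gives $u(X',Y')\le3$. Moreover $u(X,X')=0$, and
\[
u(Y',Y)\le H(Y'|Y)=\E[\log b-\ell]\le\E\bigl(\log(b/a)\bigr)^++5.
\]
The triangle inequality completes the proof.
\end{proof}

We can now state what replaces the identity property for any number of sources.

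\begin{theorem}\label{thm:copy}
Let $\Ic$ be a non-negative redundancy measure and let $X_1,\dots,X_k$ be functions of $Z$, for example with $Z=(X_1,\dots,X_k)$. Then
\begin{equation}\label{eq:copy}
\Ic(Z;X_1,\dots,X_k)\ge\Imin(Z;X_1,\dots,X_k)-k\bigl(11+H(T)\bigr).
\end{equation}
If $\Ic$ is continuous and ignores target noise, the term $H(T)$ can be omitted. Consequently $\Ie$ exceeds any such measure by at most $11k+\varepsilon$ bits on these systems.
\end{theorem}

\begin{proof}
Put $X_i^+=(X_i,T)$. Let $s(z)$ be the largest size among the blocks of $X_1^+,\dots,X_k^+$ that contain $z$. In a cell with $N$ points, cut each set $\{z:2^j\le s(z)<2^{j+1}\}$ into blocks of size $2^j$ and a remainder block of size $r_j<2^j$, possibly empty. Doing so in all cells defines a source $V$. Let $v(z)$ be the size of its block at $z$.

Since $v\le s$, we have $h(V)\ge\min_ih(X_i^+)\ge\min_ih(X_i)$. So $H(V)\ge\Imin$ by \eqref{eq:imin}. We also have $(h(V)-h(X_i^+))^+\le\log(s/v)$. In each cell, using $x\log(1/x)\le1$,
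\[
\sum_z\log\frac sv\le N+\sum_{2^j\le N}r_j\log\frac{2^j}{r_j}\le N+\sum_{2^j\le N}2^j\le3N.
\]
Lemma~\ref{lem:unbal} gives $u(V,X_i^+)\le11$, and Lemma~\ref{lem:basic} gives $u(X_i^+,X_i)\le H(T)$. The union bound for $\mu$ yields
\[
\Ic(Z;X_1,\dots,X_k)\ge H(V)-\sum_iu(V,X_i),
\]
and \eqref{eq:copy} follows.

Now let $\Ic$ be continuous and ignore target noise. If all $p(z)$ are rational, split the target values into equally likely parts so that the new target is uniform. This changes neither $\Ic$ nor $\Imin$, and it makes $H(T)=0$. The general case follows by continuity. The last claim follows from $\Ie\le\Imin+\varepsilon$ in Theorem~\ref{thm:measure}.
\end{proof}

Without an extra hypothesis, $H(T)$ cannot be omitted. Let $Z=(X,Y)$ have distinct probabilities and be nearly uniform on $q\times q$ values. Then $\tu(X,Y)=H(X|Y)$, so Proposition~\ref{prop:range} gives a measure with the value $I(X;Y)\approx0$. In contrast, $\Imin\approx\log q$.

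\subsection{Examples}

\subsubsection{Copying Two Bits}

The lower bound in the next proposition is a quantitative form of the example in \cite{RBOJ}. The construction shows that no other system, however large, improves it.

\begin{proposition}\label{prop:third}
Let $X,Y$ be independent uniform bits and $Z=(X,Y)$. Every measure that is non-negative for three sources has $\Ic(Z;X,Y)\ge1/3$. Equality holds for a continuous measure that is non-negative for every number of sources.
\end{proposition}

\begin{proof}
Take the sources $X$, $Y$ and $X\oplus Y$. Up to renaming, all six ordered pairs of them have the same joint distribution with $Z$. Hence they have the same unique information $u$. An atom that contains $j$ of the three sources contributes to $j(3-j)\le2$ of these six terms. The atoms have total weight 2, so $6u\le4$. Thus $\Ic=1-u\ge1/3$.

For the construction, let $p_{(4)}$ be the fourth largest target probability, or zero if there is none. Put $\lambda=20(p_{(4)}-1/5)^+\in[0,1]$. If $\lambda>0$, exactly four target values have probability above $1/5$. Split these into two pairs, uniformly at random, and put all other values into a third class. Let $L$ be the resulting function of $Z$.

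The functions $I(L;V)$ and $I(Z;V|L)$ of a source $V$ are monotones with sum $I(Z;V)$. Therefore
\[
\Ic=(1-\lambda)\Imin+\lambda\,\E\Bigl[\min_iI(L;X_i)+\min_iI(Z;X_i|L)\Bigr]
\]
is a non-negative measure, where the mean is over the three splits. It is continuous because $\lambda$ vanishes on the boundary of the region in which $L$ is defined. For the two-bit copy, $\lambda=1$ and $L$ is one of $X$, $Y$ and $X\oplus Y$. The bracket then equals $0$, $0$ and $1$ respectively.
\end{proof}

\subsubsection{Copying Larger Alphabets}

Let $X,Y$ be independent and uniform on $q\ge2$ values, and let $Z=(X,Y)$. The identity property asks for $\log q$ bits of unique information. Lemma~\ref{lem:bal} allows at most 3 bits, whatever $q$ is.

For $\Isam$, the counts $m_r$ in \eqref{eq:dr} that belong to $X$ and to $Y$ are independent. Also $\psi(m)\ge1$ for $m\ge1$. In \eqref{eq:u}, keep only the event that the count for $X$ is zero and the count for $Y$ is not. With $t=1-1/q$ this gives
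\[
u(X,Y)\ge\sum_{r\ge1}\frac{t^r(1-t^r)}r=\ln\Bigl(2-\frac1q\Bigr)>0.4.
\]
The least possible redundancy therefore lies between $\log q-3$ and $\log q-\ln(2-1/q)$ bits.

\subsubsection{Repeated Copying}

Let $(X,Y)$ be arbitrary and let $Z^n=(X^n,Y^n)$ consist of $n$ independent repetitions of $Z=(X,Y)$. The probability of $Z^n$ is determined by its empirical distribution, so $H(T)\le|\mathcal Z|\log(n+1)$. By Theorem~\ref{thm:copy}, the least possible redundancy is $\E\min\{h(X^n),h(Y^n)\}-O(\log n)$. Together with \eqref{eq:range} and the law of large numbers, this shows that \textit{every} non-negative measure satisfies
\[
\lim_{n\to\infty}\frac1n\,\Ic(Z^n;X^n,Y^n)=\min\{H(X),H(Y)\}.
\]
The limit does not depend on $I(X;Y)$.

If $H(X)=H(Y)$ and $\sigma^2=\operatorname{Var}(h(X)-h(Y))$, the central limit theorem gives the second term as well. The least possible redundancy is then $nH(X)-\sigma\sqrt{n/(2\pi)}+o(\sqrt n)$.

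\subsubsection{Summary}

Table~\ref{tab} collects the results for copy mechanisms.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lll}
Mechanism & Identity property & Least value of a non-negative measure\\
\hline
Two independent uniform bits & $0$ & $1/3$\\
Two independent uniform $q$-ary sources & $0$ & between $\log q-3$ and $\log q-\ln(2-1/q)$\\
$n$ repetitions of $(X,Y)$ & $nI(X;Y)$ & $\Imin-O(\log n)$\\
Pairwise distinct probabilities $p(x,y)$ & $I(X;Y)$ & $I(X;Y)$\\
\end{tabular}
\end{ruledtabular}
\caption{Redundancy in bits for the target $Z=(X,Y)$. The measure that attains the least value may depend on the distribution.}
\label{tab}
\end{table}

\section{Discussion}

The bivariate theorem of \cite{HSP} extends to any number of sources once the identity property is replaced by the Blackwell property. The measure $\Ie$ has non-negative atoms, is continuous, and reports unique information whenever one source cannot be simulated from the other. It thus meets the qualitative objection that was raised against $\Imin$.

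The quantitative objection can be met only up to a bounded amount. On copy mechanisms with a fixed number of sources, a continuous non-negative measure that ignores target noise can fall below $\Imin$ by no more than a constant. Anyone who wants approximately $I(X;Y)$ on large copy mechanisms must give up non-negativity on the redundancy lattice, or invariance under renaming.

Theorem~\ref{thm:class} also settles the status of the assumption that redundancy depends only on the individual channels. For two sources it is a choice. Once atoms are required to be non-negative for three sources, it is a consequence.

Some quantities remain undetermined. For general targets with equal probabilities we have not found the exact least redundancy. In particular, we do not know the optimal constant for the $q$-ary copy with $q>2$, and we make no claim that the term $11k$ in Theorem~\ref{thm:copy} is optimal. We also do not know whether the value $1/3$ is attained together with the Blackwell property. It is approached arbitrarily closely, by mixing the measure of Proposition~\ref{prop:third} with a small multiple of $\Ie$.

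\end{document}
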